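\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tL}{\widetilde{L}}

\title{Planes in Irrational Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the configurations of planes in irrational smooth cubic fourfolds. They correspond to the irreducible $ADE$ root systems of rank $3$ to $12$, and the number of planes is the Coxeter number minus three. In particular, a cubic fourfold with at least $20$ planes is rational, unless it has exactly $27$ planes, all through an Eckardt point. We also decide the rationality of every cubic fourfold whose algebraic cohomology is spanned over $\bQ$ by planes and the square of the hyperplane class. The proofs combine the rationality criterion of Singh and Gu\'er\'e with a positive definite quadratic form on the algebraic Mukai lattice.
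\end{abstract}

\maketitle

\section{Introduction}

The rationality problem for smooth complex cubic fourfolds has changed considerably in the last two years. The very general cubic fourfold is irrational \cite{KKPY}, and a rational one has an associated $K3$ surface in the sense of Hassett (\cite{Has00}, \cite{Gue}). According to \cite{OAI} the converse fails in general. It does hold for cubics containing a plane, by a theorem of Singh \cite{Sin} extending \cite{Has99}. These criteria involve the whole lattice $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$, which is hard to read off from an equation.

Planes are the simplest algebraic cycles on $X$, and they can be found from the equation. There are at most $405$ of them \cite{DIO}, and two disjoint planes make $X$ rational. When any two planes meet, their effect on rationality is less clear, as Marquand's study of involutions shows \cite{Mar}. There are three types of involution, $\phi_1,\phi_2,\phi_3$. A very general cubic with the Eckardt involution $\phi_1$ contains $27$ planes and has no associated $K3$ surface (\cite{LPZ}, \cite{Laz21}), so it is irrational. On a very general cubic with the involution $\phi_3$ Marquand finds only $19$ planes, no two of them disjoint, and she proves that this cubic is rational.

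We determine all configurations of planes that occur in irrational cubic fourfolds. All cubic fourfolds below are smooth and defined over $\bC$.

\begin{theorem}\label{mainthm}
Let $X$ be an irrational cubic fourfold containing a plane. There is an irreducible $ADE$ root system $R(X)$ of rank $r$, with $3\le r\le 12$, together with roots $\alpha_1,\alpha_2$ with $(\alpha_1,\alpha_2)=-1$, such that:
\begin{enumerate}
\item The planes in $X$ are in bijection with the roots $\beta$ satisfying $(\beta,\alpha_1)=1$ and $(\beta,\alpha_2)=0$. Two distinct planes meet in a line if their roots are orthogonal, and in a point otherwise.
\item The number of planes is $h-3$, where $h$ is the Coxeter number of $R(X)$.
\item $R(X)=E_8$ if and only if $X$ has an Eckardt point.
\end{enumerate}
Conversely, for every irreducible $ADE$ root system $R$ of rank $3\le r\le 12$ there is a family with $22-r$ moduli whose very general member $X$ is irrational with $R(X)=R$.
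\end{theorem}

Thus $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ give $r-2$, $2r-5$, $9$, $15$, $27$ planes respectively. In particular, one can prove that a cubic is rational by counting its planes.

\begin{corollary}\label{count}
There is an irrational cubic fourfold with exactly $m\geq 1$ planes if and only if
\[m\in\{1,2,\dots,11\}\cup\{13,15,17,19,27\}.\]
A cubic fourfold with at least $20$ planes is rational, unless it has an Eckardt point and its only planes are the $27$ planes through that point.
\end{corollary}

Let $\eta_X$ be the square of the hyperplane class, and let $A_0(X)\subset A(X)$ be generated by $\eta_X$ and the classes of planes. The root system $R(X)$ is defined whenever $X$ contains a plane and no two planes are disjoint (\S\ref{root system}). Our second result settles the rationality problem when $A_0(X)$ has finite index, as it does for the very general cubic with an anti-symplectic involution.

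\begin{theorem}\label{spanthm}
Let $X$ be a cubic fourfold containing a plane, such that $A_0(X)$ has finite index in $A(X)$. Then $X$ is irrational if and only if no two planes in $X$ are disjoint and $A_0(X)=A(X)$. If no two planes are disjoint, then:
\begin{enumerate}
\item If $R(X)$ is $A_r$ with $r\le 9$, $D_r$ with $r\le 10$, $E_6$, $E_7$ or $E_8$, then $X$ is irrational.
\item If $R(X)$ has rank at least $13$, then $X$ is rational.
\item Each of the remaining types $A_{10},A_{11},A_{12},D_{11},D_{12}$ occurs both for rational and for irrational $X$, in each case for the very general member of a family with $22-r$ moduli.
\end{enumerate}
\end{theorem}

Marquand's rational family has type $D_{12}$. So there is also a $10$-dimensional family with the same configuration of $19$ planes whose very general member is irrational. The two are distinguished by the index $[A(X):A_0(X)]$, which she found to be $2$ in her family. The same method controls the involutions of an irrational cubic with a plane.

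\begin{theorem}\label{invthm}
An irrational cubic fourfold containing a plane has at most one involution. If this involution is symplectic, the cubic contains at most three planes, and this bound is attained.
\end{theorem}

The main tool is the algebraic Mukai lattice of Addington and Thomas \cite{AT}. We change the sign of its form on the canonical sublattice $A_2(-1)$ and halve the form on the complement. The new form is positive definite, and planes become vectors of norm $2$. For a cubic containing a plane, the form is even exactly when the cubic is irrational. Counting planes in a modified, definite lattice is also the strategy of \cite{DIO}, where a different modification leads to Niemeier lattices.

\begin{remark}\label{scope}
Our arguments are lattice theoretic. They reach rationality through Theorem \ref{singh}, which is quoted from the preprint \cite{Sin}; its irrationality half rests on the preprint \cite{Gue}. We do not settle the harder problem of \emph{stable} rationality. All labelings of the irrational cubics in Theorem \ref{mainthm} have discriminant divisible by $4$, which is the case left open by Voisin's criterion for a decomposition of the diagonal \cite{Voi17}.
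\end{remark}

\subsection*{Structure of the paper}
In \S\ref{prelims} we state the results on periods, involutions and rationality that we use. In \S\ref{geometry} we introduce the definite form and the root system $R(X)$. In \S\ref{lattices} we bound the rank and construct cubics with a prescribed lattice. Involutions are treated in \S\ref{involutions}, and the results above are proved in \S\ref{rationality}. Appendix \ref{appendix} collects the facts on lattices that are needed.

\section{Preliminaries}\label{prelims}

In this section we fix notation and record the known results on which the proofs depend. Root lattices are positive definite, and $K(n)$ denotes the lattice $K$ with its form multiplied by $n$.

\subsection{Periods}
The lattice $H^4(X,\bZ)$ is unimodular of signature $(21,2)$, and $\eta_X^2=3$. The orthogonal complement of $\eta_X$ is isometric to
\[L:=E_8^2\oplus U^2\oplus A_2.\]
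The lattice $A(X)_{prim}:=A(X)\cap\eta_X^\perp$ is positive definite and primitive in $L$. We write $T(X)$ for the orthogonal complement of $A(X)$. A \textbf{short root} of $L$ is a vector of square $2$. A \textbf{long root} is a vector $v$ with $v^2=6$ and $v/3\in L^*$.

\begin{theorem}[\cite{Voi86}, \cite{Has00}, \cite{Laz10}, \cite{Loo}]\label{periods}
Let $x\in L\otimes\bC$ satisfy $x^2=0$ and $x\cdot\bar x<0$. Then $(L,\bC x)$ is isomorphic to $(\eta_X^\perp,H^{3,1}(X))$ for some cubic fourfold $X$ if and only if $x$ is orthogonal to no short or long root.
\end{theorem}

\begin{theorem}[\cite{Voi86}, \cite{Zhe}]\label{torelli}
Every Hodge isometry $H^4(X',\bZ)\to H^4(X,\bZ)$ taking $\eta_{X'}$ to $\eta_X$ is induced by a unique isomorphism $X\to X'$.
\end{theorem}

\subsection{Involutions}
An involution of $X$ has type $\phi_i$ if, in suitable coordinates, it changes the sign of $i$ of the six variables, where $i=1,2,3$. Let $L_\pm\subset L$ be its eigenlattices. The cubics with an involution of a given type form a connected family, so these lattices depend only on the type.

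\begin{theorem}[\cite{LPZ}, \cite{LZ}, {\cite[Theorem 1.1]{Mar}}]\label{types}
Let $X$ be a cubic fourfold.
\begin{enumerate}
\item $X$ has an involution of type $\phi_1$ if and only if it has an Eckardt point. The involution is anti-symplectic, $27$ planes of $X$ pass through the Eckardt point, and $L_+\cong E_6(2)$ is spanned by the differences of their classes.
\item An involution of type $\phi_2$ is symplectic, and $L_-\cong E_8(2)$ lies in $A(X)_{prim}$.
\item An involution of type $\phi_3$ is anti-symplectic. The lattice $L_+\subset A(X)_{prim}$ has rank $10$ and contains a vector of square $6$.
\end{enumerate}
\end{theorem}

The vector in (3) is the first basis vector of the lattice $M$ in \cite[\S5]{Mar}.

\subsection{Planes and rationality}

\begin{proposition}[\cite{Voi86}; see also \cite{DIO}]\label{planes}
The map $P\mapsto[P]$ is a bijection from the planes in $X$ to the classes $p\in A(X)$ with $p\cdot\eta_X=1$ and $p^2=3$. For distinct planes, $[P]\cdot[P']$ is $0$, $1$ or $-1$ according as $P\cap P'$ is empty, a point or a line.
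\end{proposition}

The lattice $\langle\eta_X,[P]\rangle$ has discriminant $8$. It is saturated, since a smooth cubic has no labeling of discriminant $2$. By \cite[Corollary 8.14]{YY}, a saturated rank $3$ sublattice of $A(X)$ containing it has a basis, starting with $\eta_X$, with Gram matrix
\[M_{\tau,n}=\begin{pmatrix}3&1&0\\1&3&\tau\\0&\tau&2n\end{pmatrix},\]
where $0\le\tau\le4$, $n\ge2$ and $(\tau,n)\neq(3,2),(4,2),(4,3)$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{Sin}}]\label{singh}
Let $X$ be a cubic fourfold containing a plane.
\begin{enumerate}
\item If $A(X)$ contains a saturated sublattice $M_{\tau,n}$ as above with $\tau$ or $n$ odd, then $X$ is rational.
\item If $X$ is rational, then $\eta_X$ lies in a saturated rank $2$ sublattice of $A(X)$ whose discriminant is not divisible by $4$, $9$ or any odd prime $p\equiv2\pmod 3$.
\end{enumerate}
\end{theorem}

We use this theorem in the following form.

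\begin{definition}
A lattice is \textbf{doubly even} if the square of every vector is divisible by $4$. A cubic fourfold $X$ is doubly even if $A(X)_{prim}$ is.
\end{definition}

\begin{corollary}\label{criterion}
A cubic fourfold containing a plane is irrational if and only if it is doubly even.
\end{corollary}

\begin{proof}
Let $x\in A(X)$, and let $d=3x^2-(x\cdot\eta_X)^2$ be the discriminant of $\langle\eta_X,x\rangle$. The class $3x-(x\cdot\eta_X)\eta_X$ lies in $A(X)_{prim}$ and has square $3d$. So if $X$ is doubly even, every such $d$ is divisible by $4$, and $X$ is irrational by Theorem \ref{singh}(2).

Otherwise there is $v\in A(X)_{prim}$ with $v^2\equiv2\pmod 4$. In $\langle\eta_X,[P]\rangle$ the complement of $\eta_X$ is generated by $3[P]-\eta_X$, of square $24$. Hence the saturation of $\langle\eta_X,[P],v\rangle$ has rank $3$, and is some $M_{\tau,n}$. On the complement of $\eta_X$ in $M_{\tau,n}$ the quadratic form is $24b^2+6\tau bc+2nc^2$. It represents $v^2$, so $\tau$ or $n$ is odd, and Theorem \ref{singh}(1) applies.
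\end{proof}

\section{Geometry of the planes}\label{geometry}

In \S\ref{form} we define a positive definite form on the algebraic Mukai lattice and find its vectors of norm at most $2$. In \S\ref{root system} we use it to organize the planes into a root system.

\subsection{A definite form on the Mukai lattice}\label{form}
Take a copy of $A_2$, with form $(\ ,\ )$ and simple roots $\alpha_1,\alpha_2$. Let $\varpi\in A_2^*$ satisfy $(\varpi,\alpha_1)=1$ and $(\varpi,\alpha_2)=0$, and put
\[\varpi_1=\varpi,\qquad \varpi_2=\varpi-\alpha_1,\qquad \varpi_3=\varpi-\alpha_1-\alpha_2.\]
The nonzero vectors of $A_2^*$ of norm at most $2$ are the six vectors $\pm\varpi_i$, of norm $2/3$, and the six roots. For every $a\in A_2^*$ the number $3(a,a)$ is an even integer.

Fix $\delta\in L^*$ generating $L^*/L\cong\bZ/3\bZ$; then $\delta^2\equiv 2/3\pmod{2\bZ}$. The Mukai lattice is
\[\tL:=\bigl(L\oplus A_2(-1)\bigr)+\bZ(\delta+\varpi).\]
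It is even and unimodular of signature $(20,4)$. We write its elements as $y=u+a$, with $u\in L^*$ and $a\in A_2^*$, so that $y\cdot y'=u\cdot u'-(a,a')$.

\begin{definition}
For a positive definite primitive sublattice $K\subset L$, let
\[N(K):=\{u+a\in\tL\mid u\in K\otimes\bQ\}.\]
We extend $(\ ,\ )$ from $A_2$ to a positive definite, $\bQ$-valued form on $N(K)$ by
\[(y,y'):=\tfrac12\,u\cdot u'+(a,a').\]
\end{definition}

The two forms on $N(K)$ are related by
\begin{equation}\label{two forms}
y\cdot y'=2(y,y')-3(a,a').
\end{equation}
Unless we say otherwise, the words norm, root and even, when applied to $N(K)$, refer to $(\ ,\ )$.

\begin{lemma}\label{basic}
Every vector of $N(K)$ has integral norm. Moreover:
\begin{enumerate}
\item $N(K)$ is an even lattice if and only if $K$ is doubly even.
\item $N(K)$ has a vector of norm $1$ if and only if $K$ contains a short or long root of $L$.
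\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{two forms}, $2(y,y)=y\cdot y+3(a,a)$ is a sum of two even integers.

(1) We have $3u\in K$ and $9(y,y)=\frac12(3u)^2+9(a,a)$. If $K$ is doubly even, all norms are therefore even, and the form is integral by polarization. Conversely, a vector $v\in K$ has norm $v^2/2$.

(2) Let $(y,y)=1$. Either $a=0$ and $u\in K$ is a short root, or $(a,a)=2/3$ and $u^2=2/3$, so that $3u\in K$ is a long root. Conversely, a short root has norm $1$. If $v\in K$ is a long root, then $v/3\in L^*\setminus L$, so one of the two vectors $\pm v/3+\varpi$ lies in $N(K)$. It has norm $\frac13+\frac23=1$.
\end{proof}

Now let $X$ be a cubic fourfold. Since $H^4(X,\bZ)$ is unimodular, the projection
\[\pi:H^4(X,\bZ)\to L^*,\qquad \pi(x)=x-\tfrac13(x\cdot\eta_X)\eta_X,\]
is surjective with kernel $\bZ\eta_X$. After changing the isometry $\eta_X^\perp\cong L$ by a sign if necessary, we have $\pi(x)\equiv(x\cdot\eta_X)\delta \pmod L$. We put
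\[N(X):=N(A(X)_{prim}).\]
With the form $y\cdot y'$ this is, up to sign, the algebraic Mukai lattice of \cite{AT}. By Theorem \ref{periods} and Lemma \ref{basic}, it has no vector of norm $1$. A plane $P\subset X$ defines the vector
\[\beta_P:=\pi[P]+\varpi\in N(X).\]
It satisfies $(\beta_P,\alpha_1)=1$ and $(\beta_P,\alpha_2)=0$, and for any planes $P,P'$ we have
\begin{equation}\label{products}
(\beta_P,\beta_{P'})=\tfrac12\bigl([P]\cdot[P']-\tfrac13\bigr)+\tfrac23=\tfrac12\bigl([P]\cdot[P']+1\bigr).
\end{equation}

\begin{lemma}\label{norm two}
The vectors of norm $2$ in $N(X)$ are:
\begin{enumerate}
\item the six roots of $A_2$;
\item the classes $v\in A(X)_{prim}$ with $v^2=4$, which are orthogonal to $A_2$;
\item the six vectors $\pm(\pi[P]+\varpi_i)$, for each plane $P\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed vectors are distinct and have norm $2$. Let $y=u+a$ have norm $2$. If $(a,a)=2$, then $u=0$. If $a=0$, then $u\in A(X)_{prim}$ and $u^2=4$. In the remaining case we may change the sign of $y$ so that $a=\varpi_i$. Then $u\equiv\delta\pmod L$ and $u^2=8/3$. So $u=\pi(x)$ for a unique $x\in A(X)$ with $x\cdot\eta_X=1$, and $x^2=u^2+\frac13=3$. By Proposition \ref{planes}, $x$ is the class of a plane.
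\end{proof}

\subsection{The root system}\label{root system}
Let $N_0(X)\subset N(X)$ be generated by $\alpha_1,\alpha_2$ and the vectors $\beta_P$. By Lemma \ref{norm two}, it contains every vector of norm $2$ in $N(X)$ that is not orthogonal to $A_2$.

Both $N(X)/A_2$ and $A(X)/\bZ\eta_X$ project isomorphically onto the group $L^*\cap(A(X)_{prim}\otimes\bQ)$, and $\beta_P$ and $[P]$ have the same image. Therefore
\begin{equation}\label{index}
N(X)/N_0(X)\cong A(X)/A_0(X),\qquad \rank N_0(X)=\rank A_0(X)+1.
\end{equation}

\begin{proposition}\label{ADE}
Suppose that $X$ contains a plane and that no two planes in $X$ are disjoint. Then $N_0(X)$ is an irreducible root lattice of rank at least $3$. Let $R(X)$ be its root system and $h$ the Coxeter number.
\begin{enumerate}
\item The map $P\mapsto\beta_P$ is a bijection onto the set of roots $\beta\in R(X)$ with $(\beta,\alpha_1)=1$ and $(\beta,\alpha_2)=0$. Distinct planes meet in a line if $(\beta_P,\beta_{P'})=0$, and in a point otherwise.
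\item $X$ contains exactly $h-3$ planes.
\item If $N'$ is an even lattice with $N_0(X)\subset N'\subset N(X)$, then $R(X)$ is an irreducible component of the root system of $N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{products} and Proposition \ref{planes}, the generators of $N_0(X)$ have norm $2$ and integral products. So $N_0(X)$ is a root lattice. It is irreducible because no generator is orthogonal to $\alpha_1$, and its rank is at least $3$ because $\pi[P]\ne0$.

(1) The two conditions on $\beta$ say that its component in $A_2^*$ is $\varpi$. The claim follows from Lemma \ref{norm two}, \eqref{products} and Proposition \ref{planes}.

(2) Let $m$ be the number of planes. We count the roots having product $1$ with $\alpha_1$, using Lemma \ref{norm two}. Two of them lie in $A_2$. The products of $\varpi_1,\varpi_2,\varpi_3$ with $\alpha_1$ are $1,-1,0$, so each plane contributes two more. By Lemma \ref{roots}(1) we get $2+2m=2h-4$.

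(3) Consider the component of the root system of $N'$ that contains $\alpha_1$. It contains $R(X)$. By Lemma \ref{roots}(2) its span is generated by roots not orthogonal to $\alpha_1$, and all of these lie in $N_0(X)$.
\end{proof}

\begin{remark}\label{coordinates}
Realize $A_r\subset\bZ^{r+1}$ and $D_r\subset\bZ^r$ in the usual way. After an isometry of the root lattice we may assume $\alpha_1=e_1-e_2$ and $\alpha_2=e_2-e_3$. In type $A_r$ the planes correspond to the roots $e_1-e_j$ with $j\ge4$, and any two meet in a point. In type $D_r$ they correspond to $-e_2-e_3$ and to $e_1\pm e_j$ with $j\ge4$. The first plane meets all the others in lines, the two planes with the same $j$ meet in a line, and all other pairs meet in a point.
\end{remark}

\section{The lattices $N(X)$}\label{lattices}

We show that $N(X)$ has rank at most $12$ when it is even, and that in this range there is no further restriction.

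\subsection{The rank}
The following bound is a mod $2$ version of the observation in \cite{Laz21} that a cubic with large algebraic lattice has an associated $K3$ surface.

\begin{proposition}\label{rank}
Let $X$ be doubly even. Then $N(X)$ is an even lattice of rank at most $12$, and no two planes in $X$ are disjoint.
\end{proposition}

\begin{proof}
Evenness is Lemma \ref{basic}(1). Two disjoint planes would give $(\beta_P,\beta_{P'})=\frac12$ by \eqref{products}, which is impossible in an even lattice.

Consider the nondegenerate quadratic form $v^2/2 \bmod 2$ on $L/2L$. The summands $U$ and $E_8$ of $L$ reduce to sums of hyperbolic planes, and $A_2$ reduces to the anisotropic plane. So the Witt index is $10$. Since $A(X)_{prim}$ is primitive and doubly even, its image is a totally singular subspace of dimension $\rank A(X)_{prim}$. Thus $\rank N(X)=\rank A(X)_{prim}+2\le12$.
\end{proof}

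\subsection{Existence}

\begin{proposition}\label{existence}
Let $N$ be a free $\bZ$-module of rank $r\le12$ with a positive definite $\bQ$-valued form $(\ ,\ )$, containing $A_2$. For $y\in N$ let $a(y)$ be its orthogonal projection to $A_2\otimes\bQ$. Assume that:
\begin{enumerate}
\item the form $y\cdot y':=2(y,y')-3(a(y),a(y'))$ is integral and even on $N$;
\item $N$ has no vector with $(y,y)=1$.
\end{enumerate}
Then there is a family of cubic fourfolds with $22-r$ moduli whose very general member has $N(X)\cong N$, by an isometry that is the identity on $A_2$. Both assumptions hold if $N$ is an even lattice for $(\ ,\ )$.
\end{proposition}

\begin{proof}
With the form $y\cdot y'$, the lattice $N$ is even of signature $(r-2,2)$ and contains $A_2(-1)$. By Theorem \ref{nikulin}(1) it embeds primitively in an even unimodular lattice $\Lambda$ of signature $(20,4)$.

The sublattice $A_2(-1)\subset\Lambda$ is primitive, as its discriminant is squarefree. Its complement is even of signature $(20,2)$ and has the discriminant form of $A_2$. By Theorem \ref{nikulin}(2), the complement is isometric to $L$. The lattice $L\oplus A_2(-1)$ has exactly two even unimodular overlattices, and $-\mathrm{id}_L$ exchanges them. So we may identify $\Lambda$ with $\tL$ by an isometry that is the identity on $A_2$.

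Put $K=N\cap L$. This is a positive definite primitive sublattice of $L$ of rank $r-2$. Since $N$ is primitive in $\tL$, we have $N=N(K)$, and the two forms denoted $(\ ,\ )$ agree by \eqref{two forms}. By assumption (2) and Lemma \ref{basic}, $K$ contains no short or long root.

The complement of $K$ in $L$ has signature $(22-r,2)$, so its period domain has dimension $22-r$. A very general point $x$ of this domain satisfies $x^\perp\cap L=K$. By Theorem \ref{periods}, a dense open subset of the domain consists of periods of cubic fourfolds, and the very general one has $A(X)_{prim}=K$.

Finally, suppose that $N$ is even for $(\ ,\ )$. Then (2) is clear. We have $a(y)\in A_2^*$ for all $y$, so $y\cdot y$ is always even, which gives (1).
\end{proof}

\section{Involutions}\label{involutions}

In this section we show that the involutions of a doubly even cubic are detected by copies of $E_8$ in $N(X)$. Here $X$ need not contain a plane.

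Let $X$ be doubly even and let $E\subset N(X)$ be a sublattice isometric to $E_8$. Being unimodular, $E$ is an orthogonal summand, so every root of $N(X)$ lies in $E$ or in $E^\perp$. In particular, either $A_2\subset E$ or $A_2\perp E$. A second copy of $E_8$ would be orthogonal to $E$, so $E$ is unique by Proposition \ref{rank}.

\begin{proposition}\label{E8}
A doubly even cubic fourfold $X$ has at most one involution. It has one if and only if $N(X)$ contains a sublattice $E\cong E_8$. The involution has type $\phi_1$ if $A_2\subset E$, and type $\phi_2$ if $A_2\perp E$.
\end{proposition}

\begin{proof}
Suppose that $E$ exists, and let $E'$ denote the group $E$ with the form $y\cdot y'$. If $A_2\perp E$, then $E'\cong E_8(2)$. If $A_2\subset E$, then $E$ contains $A_2\oplus E_6$ with index $3$. Hence $E'$ contains $A_2(-1)\oplus E_6(2)$ with index $3$, and its discriminant group is $(\bZ/2\bZ)^6$. In both cases $2E'^*\subset E'$.

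The orthogonal projection $\mathrm{pr}$ for the form $y\cdot y'$ maps $\tL$ to $E'^*$. So $s=2\,\mathrm{pr}-\mathrm{id}$ is an isometry of $\tL$, equal to $1$ on $E'$ and to $-1$ on its complement. Put $g=s$ if $A_2\subset E$, and $g=-s$ if $A_2\perp E$.

The isometry $g$ fixes $A_2$ pointwise. It therefore preserves $L$ and acts trivially on $L^*/L$, so $g|_L$ extends to an isometry of $H^4(X,\bZ)$ fixing $\eta_X$. This extension acts on $T(X)$ by a sign, so it is a Hodge isometry. By Theorem \ref{torelli} it is induced by an involution of $X$. If $A_2\perp E$ the involution is symplectic. If $A_2\subset E$ it is anti-symplectic and $L_+$ has rank $6$. Theorem \ref{types} gives the type in each case.

Conversely, let $\phi$ be an involution of $X$. It is not of type $\phi_3$, because $A(X)_{prim}$ has no vector of square $6$. If it has type $\phi_2$, then $E=L_-$ is a copy of $E_8$ in $N(X)$, and $\phi^*=g$. If it has type $\phi_1$, then $X$ contains at least $27$ planes. By Propositions \ref{ADE} and \ref{rank}, $R(X)$ has rank at most $12$ and $h\ge30$, so $E=N_0(X)$ is a copy of $E_8$. The lattice $L_+$ is spanned by differences of planes, so it lies in $E\cap L$. Both have rank $6$, and again $\phi^*=g$. Since $E$ is unique, Theorem \ref{torelli} shows that $\phi$ is unique.
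\end{proof}

\section{Rationality}\label{rationality}

We now prove the results stated in the introduction, and then return to the three families of \cite{Mar}.

\subsection{Proof of Theorem \ref{mainthm} and Corollary \ref{count}}\label{proof main}
Let $X$ be irrational and contain a plane. By Corollary \ref{criterion} it is doubly even. By Proposition \ref{rank}, no two planes are disjoint and $\rank N(X)\le12$. Proposition \ref{ADE} now gives (1) and (2). By Theorem \ref{types} and Proposition \ref{E8}, $X$ has an Eckardt point if and only if $A_2$ lies in a copy of $E_8$ in $N(X)$. The roots of such a copy form a component of the root system of $N(X)$. So by Proposition \ref{ADE}(3) this happens exactly when $R(X)=E_8$, which proves (3).

Conversely, let $Q$ be an irreducible root lattice of rank $3\le r\le 12$, and choose $A_2\subset Q$. Proposition \ref{existence} gives a family with $22-r$ moduli whose very general member has $N(X)=Q$. This cubic is doubly even by Lemma \ref{basic}. By Lemma \ref{roots}(2), some root of $Q$ outside $A_2$ is not orthogonal to $\alpha_1$, so $X$ contains a plane by Lemma \ref{norm two}. Hence $X$ is irrational by Corollary \ref{criterion}, and $N_0(X)=Q$ by Proposition \ref{ADE}(3).

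The Coxeter numbers of $A_r,D_r,E_6,E_7,E_8$ are $r+1$, $2r-2$, $12$, $18$, $30$. So $A_3,\dots,A_{12}$ give $1,\dots,10$ planes, $D_4,\dots,D_{12}$ give $3,5,\dots,19$ planes, and the exceptional types give $9$, $15$ and $27$ planes. Only $E_8$ gives more than $19$, and in that case the $27$ planes are those of Theorem \ref{types}(1). \qed

\subsection{Proof of Theorem \ref{spanthm}}
We first exclude even overlattices.

\begin{lemma}\label{no even}
Let $X$ be as in Proposition \ref{ADE}, with $R(X)$ of rank at most $12$. If $N'\subset N(X)$ is an even lattice containing $N_0(X)$ with finite index, then $N'=N_0(X)$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{roots}(3) gives a vector of $N'\setminus N_0(X)$ of norm less than $4$. This vector is a root. It is not orthogonal to $N_0(X)$, since the index is finite. This contradicts Proposition \ref{ADE}(3).
\end{proof}

Let $X$ be as in Theorem \ref{spanthm}, and write $N_0=N_0(X)$. By \eqref{index}, $N_0$ has finite index in $N(X)$, and $N_0=N(X)$ if and only if $A_0(X)=A(X)$.

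If $X$ is irrational, then it is doubly even. By Proposition \ref{rank} and Lemma \ref{no even}, no two planes are disjoint and $N(X)=N_0$. Conversely, these two conditions make $N(X)$ a root lattice. Then $X$ is irrational by Lemma \ref{basic} and Corollary \ref{criterion}. This proves the first assertion. Part (2) follows from the rank bound in Theorem \ref{mainthm}.

\smallskip
\textbf{Part (1).} We must show that $N(X)=N_0$. If not, there are $z\in N(X)\setminus N_0$ and a prime $p$ with $pz\in N_0$. Suppose that $p$ is odd. For $y\in N_0+\bZ z$, the norm $(y,y)$ is an integer and $p^2(y,y)$ is even. So $N_0+\bZ z$ is even, contradicting Lemma \ref{no even}. Thus $p=2$.

Every vector $z'\in z+N_0$ lies in $N(X)\setminus N_0$. By \S\ref{form} and Lemma \ref{norm two} it has the following properties:
\begin{enumerate}
\item[(a)] $(z',z')$ is an integer, and is at least $2$;
\item[(b)] $(z',\alpha_1)$ and $(z',\alpha_2)$ are integers;
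\item[(c)] if $(z',z')=2$, then $z'$ is orthogonal to $A_2$.
\end{enumerate}
For $E_6$, $E_7$ and $E_8$, property (a) contradicts Lemma \ref{roots}(4).

In the other cases we use the coordinates of Remark \ref{coordinates}. There are at most ten of them, and the coordinates of $z$ lie in $\frac12\bZ$. Let $S$ be the set of positions where $z$ is not integral. As $2z\in N_0$, the number $|S|$ is even. If $S$ is empty, then $z\in N_0$ in type $A$, while $z+N_0$ contains $e_1$ in type $D$. Both are impossible, so $S$ is not empty.

Consider the vectors with entries $\pm\frac12$ on $S$ and $0$ elsewhere. In type $A$, the coset $z+N_0$ contains all of them whose entries have sum zero. In type $D$, it contains all of them whose number of minus signs has a certain parity. These vectors have norm $|S|/4$, so (a) forces $|S|=8$. By (b), $S$ either contains $\{1,2,3\}$ or is disjoint from it. There are at most seven other positions, so $S\supset\{1,2,3\}$. In both types we can choose the signs so that $z'\in z+N_0$ begins with $\frac12,-\frac12$. Then $(z',z')=2$ and $(z',\alpha_1)=1$, contradicting (c).

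\smallskip
\textbf{Part (3).} The irrational families were constructed in \S\ref{proof main}; they have $N(X)=N_0(X)$. Let $Q$ be the root lattice of one of the five types. It has at least eleven coordinates, so we may put
\[z=\tfrac12(e_4+e_5+e_6+e_7-e_8-e_9-e_{10}-e_{11}),\qquad N=Q+\bZ z.\]
Then $2z\in Q$, and $z$ is orthogonal to $A_2$. In the notation of Proposition \ref{existence} we have $z\cdot z=4$, and $z\cdot y=(2z,y)\in\bZ$ for $y\in Q$. So assumption (1) of that proposition holds. A vector of $z+Q$ has non-integral entries in positions $4,\dots,11$. Its norm is therefore at least $2$, and in case of equality it is orthogonal to $A_2$. In particular assumption (2) holds.

We obtain a family with $22-r$ moduli whose very general member has $N(X)=N$. As in \S\ref{proof main}, $X$ contains a plane. By the previous paragraph all the vectors $\beta_P$ lie in $Q$. Their products are then integers, so by \eqref{products} no two planes are disjoint. Proposition \ref{ADE}(3) gives $N_0(X)=Q$. Thus $A_0(X)$ has index $2$ in $A(X)$, and $X$ is rational by the first assertion. \qed

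\subsection{Proof of Theorem \ref{invthm}}
Let $X$ be irrational and contain a plane. It is doubly even, so it has at most one involution by Proposition \ref{E8}. If the involution is symplectic, then $N(X)$ has a summand $E\cong E_8$ orthogonal to $A_2$. The irreducible root lattice $N_0(X)$ lies in $E^\perp$, which has rank at most $4$. So $R(X)$ is $A_3$, $A_4$ or $D_4$, and $X$ contains at most three planes.

For sharpness, apply Proposition \ref{existence} to $N=D_4\oplus E_8$, with $A_2\subset D_4$. The very general member of the resulting family is doubly even and has $R(X)=D_4$. It therefore contains three planes and is irrational. It has a symplectic involution by Proposition \ref{E8}. \qed

\subsection{The three families with an involution}
The lattices computed in \cite{Mar} take a simple form in terms of $N(X)$. For a very general cubic with the involution $\phi_1$, the lattice $N(X)$ has rank $8$, so $N(X)=E_8$. For $\phi_2$ it is an even lattice of rank $10$ containing $A_2\oplus E_8$, so $N(X)=A_2\oplus E_8$.

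For $\phi_3$, it is shown in \cite[\S\S3, 5, 6]{Mar} that $X$ contains $19$ planes $P,F_i,F_i'$ ($1\le i\le 9$) and no two disjoint planes. Moreover $A(X)$ has rank $11$, and is generated by $\eta_X$, these planes and the class $\frac12([P]+\sum[F_i])$. By \eqref{index} and Proposition \ref{ADE}, $R(X)=D_{12}$, and there are no further planes. We may choose coordinates with $\beta_P=-e_2-e_3$ and $\beta_{F_i}=e_1+e_{i+3}$. The extra generator then corresponds to
\[\tfrac12\Bigl(\beta_P+\sum\beta_{F_i}\Bigr)=\tfrac12(9,-1,-1,1,\dots,1).\]
So $N(X)$ is the odd unimodular lattice $D_{12}^+$. In the light of Corollary \ref{criterion}, the two anti-symplectic families differ in rationality because $E_8$ is even and $D_{12}^+$ is odd.

\appendix
\section{Lattice Theory}\label{appendix}

\subsection{Root lattices}
A root lattice is a positive definite even lattice generated by its roots, that is, by its vectors of norm $2$. The irreducible ones are $A_r$, $D_r$, $E_6$, $E_7$ and $E_8$.

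\begin{lemma}\label{roots}
Let $Q$ be an irreducible root lattice with Coxeter number $h$, and let $\alpha\in Q$ be a root.
\begin{enumerate}
\item Exactly $2h-4$ roots have product $1$ with $\alpha$.
\item The roots not orthogonal to $\alpha$ generate $Q$.
\item If $\rank Q\le12$, every class in $Q^*/Q$ contains a vector of norm less than $4$.
\item If $Q$ is $E_6$, $E_7$ or $E_8$, every coset of $Q$ in $Q\otimes\bQ$ contains a vector of norm at most $3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Ch.~VI, \S1.11, Proposition 32]{Bou}, there are $4h-6$ roots not orthogonal to $\alpha$. Apart from $\pm\alpha$, half of them have product $1$ with $\alpha$.

(2) Let $Q'$ be the span of these roots, and let $\gamma$ be a root orthogonal to $\alpha$ but not to $Q'$. There is a root $\beta$ with $(\beta,\alpha)\ne0$ and $(\beta,\gamma)=-1$. Then $\beta+\gamma$ is a root not orthogonal to $\alpha$, so $\gamma\in Q'$. Thus every root lies in $Q'$ or is orthogonal to it, and irreducibility gives $Q'=Q$.

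(3) The minimal norms of the nonzero classes are $i(r+1-i)/(r+1)\le13/4$ for $A_r$, $1$ and $r/4\le3$ for $D_r$, $4/3$ for $E_6$, and $3/2$ for $E_7$ \cite[Ch.~4]{CS}.

(4) The squares of the covering radii are $4/3$, $3/2$ and $1$ \cite[Ch.~4]{CS}.
\end{proof}

\subsection{Primitive embeddings}

\begin{theorem}[{\cite[Theorem 1.12.4, Corollary 1.13.3]{Nik}}]\label{nikulin}
Let $K$ be an even lattice of signature $(t_+,t_-)$.
\begin{enumerate}
\item Suppose that $l_+\equiv l_-\pmod 8$, $t_\pm\le l_\pm$ and $t_++t_-\le\frac12(l_++l_-)$. Then $K$ embeds primitively in an even unimodular lattice of signature $(l_+,l_-)$.
\item Suppose that $K$ is indefinite of rank at least $3$, and that $K^*/K$ is generated by at most $\rank K-2$ elements. Then $K$ is determined by its signature and its discriminant form.
\end{enumerate}
\end{theorem}

\end{document}
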